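\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Pointwise Convergence of Hecke Averages]{Pointwise Convergence of Hecke Averages: Sharp Criteria for Lattices and for the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the space of unimodular lattices in $\R^d$. We study the almost everywhere behaviour of the Hecke averages
\[ T_nf(\Lambda)=\operatorname*{avg}_{[\Lambda:\Lambda']=n} f(n^{-1/d}\Lambda'),\qquad f\in L^q(X). \]
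For $d\ge5$ and every $q>1$ we determine the sets $\cS$ of integers along which they converge. The criterion is $\sum_{n\in\cS}1/n<\infty$ when $q\ge2$, and $\#(\cS\cap[1,N])=O(N^{q-1})$ when $q<2$. Convergence along all integers, or all primes, fails for the indicator of an open set in every dimension. We also find the logarithmic smoothness that restores convergence, and we prove the same criteria for the Lubotzky--Phillips--Sarnak operators on the sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Arithmetic averages that converge everywhere for continuous functions need not converge almost everywhere for measurable ones. The model case is that of the Riemann sums
\[ R_nf(x)=\frac1n\sum_{j=1}^nf(x+j/n),\qquad f:\R/\Z\to\mathbb C. \]
Jessen \cite{J} proved almost everywhere convergence along divisibility chains, and Marcinkiewicz and Salem \cite{MS} gave conditions on the modulus of continuity. Rudin \cite{R} showed that convergence fails for bounded functions, already along the primes. The search for the good subsequences has continued in \cite{DP,B,K}.

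The counterparts of the Riemann sums on arithmetic quotients are the Hecke operators. Let $X$ be the space of lattices of covolume one in $\R^d$, with its $\mathrm{SL}_d(\R)$-invariant probability measure $\mu$. Let $\cN_d(n)$ be the number of sublattices of index $n$ in $\Z^d$, and set
\begin{equation}\label{e:T}
T_nf(\Lambda):=\frac1{\cN_d(n)}\sum_{[\Lambda:\Lambda']=n}f(n^{-1/d}\Lambda').
\end{equation}
Unlike the Riemann sums, these operators have a spectral gap. By the work of Clozel, Oh and Ullmo \cite{COU}, for $d\ge3$ their norm on functions of mean zero in $L^2$ is $O_\epsilon(n^{-1/2+\epsilon})$. For $f\in C_c(X)$ one has $T_nf\to\int f$ at every point; see \cite{COU,GM,EO}. Pointwise ergodic theorems for measurable $f$ are available for averages over large balls in algebraic groups \cite{GN}. For the individual operators \eqref{e:T}, the spectral gap gives convergence along sets with $\sum n^{-1+\epsilon}<\infty$, and says nothing about the integers or the primes.

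Call an infinite set $\cS\subset\mathbb N$ \emph{$L^q$-good} if, for every $f\in L^q(X)$, we have $T_nf\to\int f\,d\mu$ almost everywhere as $n\to\infty$ in $\cS$. The Jessen--Rudin problem for Hecke points is the following. We have not found it treated, or posed in this form, in the literature.

\begin{problem}\label{p:main}
Do the Hecke points of almost every lattice equidistribute with respect to a given measurable set? More generally, which sets $\cS$ are $L^q$-good?
\end{problem}

The first question has a negative answer in every dimension.

\begin{theorem}\label{t:div}
Let $d\ge2$, let $\sum_{n\in\cS}1/n=\infty$, and let $\epsilon>0$. There is an open, rotation invariant set $E\subset X$ with $\mu(E)<\epsilon$ such that, for almost every $\Lambda$,
\[ T_n\one_E(\Lambda)=1\quad\text{for infinitely many }n\in\cS. \]
\end{theorem}

Since $E$ is rotation invariant, the theorem applies on the locally symmetric space as well, and in particular on the modular surface.

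For the second question, call $\cS$ \emph{admissible} if $d\ge5$, or if $d\in\{3,4\}$ and
\[ \sup_{n\in\cS}\sum_{p\mid n}p^{-3/8}<\infty. \]
Thus every set is admissible when $d\geq5$, and every set of primes is admissible when $d\ge3$.

\begin{theorem}\label{t:main}
Let $d\ge3$, and let $\cS$ be infinite and admissible.
\begin{enumerate}
\item For $2\le q\le\infty$, the set $\cS$ is $L^q$-good if and only if $\sum_{n\in\cS}1/n<\infty$.
\item For $1<q<2$, the set $\cS$ is $L^q$-good if and only if $\#(\cS\cap[1,N])=O(N^{q-1})$.
\end{enumerate}
\end{theorem}

For example, when $d\ge5$ and $k\ge2$, the $k$th powers are $L^q$-good exactly for $q\ge1+1/k$. In dimension three, some hypothesis on $\cS$ is needed.

\begin{proposition}\label{p:three}
For $d=3$ there is a set $\cS$ with $\sum_{n\in\cS}1/n<\infty$ that is not $L^2$-good.
\end{proposition}

Logarithmic smoothness restores convergence along the full sequence. Put
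\[ \omega(f,\delta):=\sup\big\{\|f(g\,\cdot)-f\|_2:\ g\in\mathrm{SL}_d(\R),\ \|g-I\|\le\delta\big\}. \]

\begin{theorem}\label{t:smooth}
Let $d\ge3$. If $f\in L^2(X)$ and $\int_0^1\omega(f,\delta)^2\,d\delta/\delta<\infty$, then $T_nf\to\int f\,d\mu$ almost everywhere along all integers. This fails for an indicator function satisfying $\omega(f,\delta)^2=O(1/\log(1/\delta))$.
\end{theorem}

We do not characterize the good sets when $q=1$, when $d=2$, or when $d\in\{3,4\}$ and $\cS$ is not admissible.

\subsection{Hecke Operators on the Sphere}
The failure of convergence is not caused by the cusp of $X$, or by non-tempered spectrum. Let $n$ be squarefree, with all prime factors congruent to $1$ modulo $4$. Let $\Gamma_n$ be the set of rotations $x\mapsto axa^{-1}$ of $\mathbb S^2$, where
\begin{equation}\label{e:quat}
a=a_0+a_1i+a_2j+a_3k,\qquad |a|^2=n,\qquad a_0\text{ odd},\quad a_1,a_2,a_3\text{ even}.
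\end{equation}
For a prime $p\equiv1\pmod4$, Lubotzky, Phillips and Sarnak \cite{LPS} proved that
\[ S_pf(x):=\frac1{p+1}\sum_{\gamma\in\Gamma_p}f(\gamma x) \]
has norm at most $2\sqrt p/(p+1)$ on the functions of mean zero in $L^2(\mathbb S^2)$. No symmetric set of $p+1$ rotations does better.

\begin{theorem}\label{t:sphere}
Let $\cP$ be an infinite set of primes congruent to $1$ modulo $4$, and let $1<q\le\infty$. Then $S_pf\to\int f$ almost everywhere along $\cP$ for all $f\in L^q(\mathbb S^2)$ if and only if $\cP$ satisfies the corresponding condition of Theorem \ref{t:main}.

If $\sum_{p\in\cP}1/p=\infty$, there are open sets $E$ of arbitrarily small measure such that, for almost every $x$, we have $S_p\one_E(x)=1$ for infinitely many $p\in\cP$.
\end{theorem}

Several of the tools are classical. The use of products of many primes on the sphere is modelled on Rudin's example \cite{R}, and the random placement of copies of an example is Stein's device \cite{St}. The truncation for $q<2$ is the one used for complete convergence in \cite{BK}. The spectral bound below refines that of \cite{COU} by removing the factor $n^\epsilon$, which our endpoint criteria cannot afford.

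\bigskip

We proceed in four steps.

In \S\ref{s:inc} we prove an incidence estimate between lattices and dilated shells.

In \S\ref{s:main} we combine it with the spectral bound to obtain Theorems \ref{t:div} and \ref{t:main}.

In \S\ref{s:more} we prove Theorem \ref{t:smooth} and Proposition \ref{p:three}.

In \S\ref{s:sphere} we turn to the sphere.

\subsection{Notation}
The letter $p$ denotes a prime. We write $A\lesssim B$ or $A=O(B)$ when $|A|\le CB$, where $C$ may depend on $d$, $q$ and $\cS$. The subspace of $L^2$ of functions of mean zero is $L^2_0$.

The dual lattice of $\Lambda$ is $\Lambda^*$; the map $\Lambda\mapsto\Lambda^*$ preserves $\mu$. For a Borel set $A\subset\R^d\setminus\{0\}$ of volume $|A|$, put
\[ H(A):=\{\Lambda:\Lambda\cap A\ne\emptyset\},\qquad H^*(A):=\{\Lambda:\Lambda^*\cap A\neq\emptyset\}. \]

The operator $T_n$ commutes with $\mathrm{SL}_d(\R)$. By uniqueness of $\mu$ it preserves integrals, so it is a contraction on each $L^q$. Also $T_{mn}=T_mT_n$ for coprime $m,n$. The Hermite normal form gives
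\begin{equation}\label{e:N}
\cN_d(n)=\sum_{a_1\cdots a_d=n}a_2a_3^2\cdots a_d^{d-1}.
\end{equation}

\section{An Incidence Problem for Dilated Shells}\label{s:inc}
A vector of $\Lambda^*$ belongs to the dual of every sublattice of $\Lambda$. So one well-placed dual vector forces all the Hecke points of $\Lambda$ into a prescribed small set. For a single $n$ this is a rare event, with probability proportional to $1/n$. The task is to choose the small set so that the events for different $n$ hardly overlap.

We use two facts from the geometry of numbers, valid for $d\ge2$. Siegel's mean value theorem \cite{Si} implies
\begin{equation}\label{e:siegel}
\mu(H(A))=\mu(H^*(A))\le|A|.
\end{equation}
The random Minkowski theorem of Athreya and Margulis \cite[Theorem 2.2]{AM} states that
\begin{equation}\label{e:AM}
1-\mu(H(A))\le C_d/|A|.
\end{equation}

Let $v(x)$ be the volume of a ball of radius $|x|$. A \emph{shell} is a set
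\[ A(R,\alpha):=\{x:R<v(x)<R+\alpha\},\qquad R,\alpha>0. \]
It has volume $\alpha$, and $t^{1/d}A(R,\alpha)=A(tR,t\alpha)$. If $A$ is a shell, then $H(A)$ and $H^*(A)$ are open and rotation invariant.

\begin{proposition}[Incidence estimate]\label{p:inc}
Let $\mathcal T$ be a finite nonempty set of positive reals, and let $\alpha>0$. There is a shell $A$ of volume $\alpha$ such that
\[ \mu\big\{\Lambda:\Lambda\cap t^{1/d}A=\emptyset\text{ for all }t\in\mathcal T\big\}\le\frac{C_d}{\alpha\sum_{t\in\mathcal T}t}. \]
The same bound holds with $\Lambda^*$ in place of $\Lambda$.
\end{proposition}

\begin{proof}
Take $A=A(R,\alpha)$ with $R$ so large that $1+\alpha/R<t'/t$ whenever $t<t'$ lie in $\mathcal T$. The shells $t^{1/d}A$ are then disjoint, and their union has volume $\alpha\sum t$. Apply \eqref{e:AM}.
\end{proof}

The next lemma converts incidences into lower bounds for $T_n$.

\begin{lemma}\label{l:transport}
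Let $A$ be a shell.
\begin{enumerate}
\item If $\Lambda^*$ meets $n^{-1/d}A$, then $T_n\one_{H^*(A)}(\Lambda)=1$.
\item If $d\ge3$ and $\Lambda$ meets $n^{1/d}A$, then $T_n\one_{H(A)}(\Lambda)\ge1/(2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\xi\in\Lambda^*$ satisfy $n^{1/d}\xi\in A$. For every $\Lambda'\subset\Lambda$ we have $\xi\in(\Lambda')^*$, so $n^{1/d}\xi\in(n^{-1/d}\Lambda')^*$.

For (2), let $x\in\Lambda\cap n^{1/d}A$, and write $x$ as a multiple of a primitive vector $x_0$. The sublattices of index $n$ containing $x_0$ correspond to those of $\Lambda/\Z x_0$. So there are $\cN_{d-1}(n)$ of them, and each has $n^{-1/d}\Lambda'\in H(A)$.

By \eqref{e:N}, multiplying the last factor by $b$ shows that $\cN_{d-1}(n)\ge b^{d-2}\cN_{d-1}(n/b)$ for $b\mid n$. Summing \eqref{e:N} according to the value $a_1=b$ gives
\[ \cN_d(n)=\sum_{b\mid n}\frac nb\,\cN_{d-1}(n/b)\le n\,\cN_{d-1}(n)\sum_{b\geq1}b^{1-d}\le2n\,\cN_{d-1}(n). \qedhere\]
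\end{proof}

\section{The Proof of Theorems \ref{t:div} and \ref{t:main}}\label{s:main}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{t:div}]
For $k\ge1$ let $\alpha_k=\epsilon2^{-k-1}$. Choose a finite set $\cS_k\subset\cS\cap[k,\infty)$ with $\alpha_k\sum_{n\in\cS_k}1/n\ge2^k$. Apply Proposition \ref{p:inc} with $\mathcal T=\{1/n:n\in\cS_k\}$ to obtain a shell $A_k$ of volume $\alpha_k$, and set
\[ E:=\bigcup_kH^*(A_k). \]
By \eqref{e:siegel}, $\mu(E)<\epsilon$. By Lemma \ref{l:transport}(1), outside a set of measure $O(2^{-k})$ there is an $n\in\cS_k$ with $T_n\one_E(\Lambda)=1$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

This proves the necessity in Theorem \ref{t:main}(1).

For the necessity in part (2), suppose that $\#(\cS\cap[1,N])$ is not $O(N^{q-1})$. Let $m_j=\#(\cS\cap[2^j,2^{j+1}))$. Since $q>1$, the ratios $m_j/2^{j(q-1)}$ are unbounded. So there are $j_1<j_2<\cdots$ with $m_{j_k}\ge8^k2^{j_k(q-1)}$. Set
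\begin{equation}\label{e:alpha}
\alpha_k:=\frac{2^k}{m_{j_k}2^{j_k}},\qquad\text{so that}\qquad (k2^{j_k})^q\alpha_k\le k^q4^{-k}.
\end{equation}
Apply Proposition \ref{p:inc} with $\mathcal T=\cS\cap[2^{j_k},2^{j_k+1})$ to obtain a shell $A_k$ of volume $\alpha_k$. By \eqref{e:siegel} and \eqref{e:alpha},
\[ f:=\sum_kk2^{j_k}\one_{H(A_k)}\in L^q(X). \]
Outside a set of measure $O(2^{-k})$, Lemma \ref{l:transport}(2) gives an $n\in\mathcal T$ with $T_nf(\Lambda)\ge k2^{j_k}/(2n)\ge k/4$. Hence $\limsup_{n\in\cS}T_nf=\infty$ almost everywhere.

\subsection{The Spectral Bound}
Set $\kappa=3/8$ for $d\in\{3,4\}$ and $\kappa=3/2$ for $d\ge5$.

\begin{proposition}\label{p:spec}
For $d\ge3$ there is a constant $C$ such that
\[ \|T_n\|_{L^2_0\to L^2_0}\le n^{-1/2}F(n),\qquad F(n):=\prod_{p\mid n}(1+Cp^{-\kappa}). \]
\end{proposition}

We need three standard facts. Here $h_k$ is the complete homogeneous symmetric polynomial of degree $k$.

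\begin{itemize}
\item The space $L^2(X)$ consists of the $\mathrm{PGL}_d(\Z_p)$-fixed vectors in
\[ L^2\big(\mathrm{PGL}_d(\Z[1/p])\backslash(\mathrm{PGL}_d(\R)\times\mathrm{PGL}_d(\Q_p))\big), \]
and $T_{p^k}$ acts through the spherical Hecke algebra; see \cite{COU}. Since $\mathrm{SL}_d(\Z[1/p])$ is dense in $\mathrm{SL}_d(\R)$, one-dimensional representations of $\mathrm{PGL}_d(\Q_p)$ contribute only the constant functions on $X$.

\item On an irreducible spherical representation with Satake parameters $z=(z_1,\dots,z_d)$, the operator $T_{p^k}$ acts by the scalar
\[ \lambda=p^{k(d-1)/2}h_k(z)/\cN_d(p^k); \]
see \cite[Chapter V]{M}.

\item Let $I_m=\{\frac{m-1}2,\frac{m-3}2,\dots,-\frac{m-1}2\}$. By Tadi\'c's classification \cite{T}, for a unitary spherical representation the multiset of exponents $x_i=\log_p|z_i|$ is a union of strings $I_m$ and of pairs $(I_m+s)\cup(I_m-s)$ with $0<s<1/2$. It equals $I_d$ only for one-dimensional representations.
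\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:spec}]
By multiplicativity and the direct integral decomposition, it suffices to prove
\begin{equation}\label{e:local}
|\lambda|\le p^{-k/2}\big(1+O(p^{-\kappa})\big)
\end{equation}
uniformly in $k\ge1$, for unitary spherical representations that are not one-dimensional.

Let $x_1$ be the largest exponent, and put $\theta=(d-2)/2$. Strings have $m\le d-1$ and pairs have $2m\le d$, so $x_1\le\theta$. From \eqref{e:N} we have $\cN_d(p^k)\ge p^{k(d-1)}(1+1/p)$. Therefore
\begin{equation}\label{e:lam}
|\lambda|\le p^{-k/2}\cdot\frac{p^{-k\theta}\,h_k(p^{x_1},\dots,p^{x_d})}{1+1/p}.
\end{equation}

Suppose first that $x_1\le\theta-1/8$. The numerator in \eqref{e:lam} is at most $\binom{k+d-1}{d-1}p^{-k/8}$. This is $O(1)$ for all $p$. It is at most $1$ for $p\ge d^8$, because $\binom{k+d-1}{d-1}\le d^k$. So \eqref{e:local} holds.

Now suppose that $x_1>\theta-1/8$. If $x_1$ belongs to a string, the exponents are $I_{d-1}\cup\{0\}$. If it belongs to a pair, then $m/2>\theta-1/8$ and $2m\le d$. This forces $(d,m)=(3,1)$ or $(4,2)$, with $s>3/8$. In each case $x_1-x_i\ge3/8$ for all $i\ge2$, and the numerator in \eqref{e:lam} is at most
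\[ \prod_{i\ge2}(1-p^{x_i-x_1})^{-1}=1+O(p^{-3/8}). \]
This proves \eqref{e:local} for $d\in\{3,4\}$. For $d\ge5$ only the first case occurs, and the product equals
\[ (1-p^{-\theta})^{-1}\prod_{j=1}^{d-2}(1-p^{-j})^{-1}=1+\frac1p+O(p^{-3/2}). \]
The term $1/p$ cancels against the denominator of \eqref{e:lam}, which gives \eqref{e:local}.
\end{proof}

\subsection{Convergence}
The function $F$ is bounded on every admissible set. The sufficiency in Theorem \ref{t:main} therefore follows from the next lemma.

\begin{lemma}\label{l:conv}
Let $(U_n)_{n\in\cS}$ be positive operators on a probability space that preserve constants and integrals. Suppose that $\|U_n\|_{L^2_0\to L^2_0}\lesssim n^{-1/2}$. If $f\in L^q$ and $\cS$ satisfies the corresponding condition of Theorem \ref{t:main}, then $U_nf\to\int f$ almost everywhere.
\end{lemma}

\begin{proof}
If $q\ge2$, then
\[ \sum_{n\in\cS}\Big\|U_nf-\int f\Big\|_2^2\lesssim\|f\|_2^2\sum_{n\in\cS}\frac1n<\infty, \]
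and the claim follows.

Let $1<q<2$. Write $f=g_n+b_n$ with $g_n=f\one_{|f|\le n}$. Summing over dyadic ranges, the counting condition gives $\sum_{n\in\cS,\,n\ge t}1/n\lesssim t^{q-2}$ for all $t>0$. Hence
\[ \sum_{n\in\cS}\Big\|U_ng_n-\int g_n\Big\|_2^2\lesssim\int|f|^2\sum_{n\in\cS,\ n\ge|f|}\frac1n\lesssim\int|f|^q. \]
For the large values we use the $L^1$ bound:
\[ \sum_{n\in\cS}\|U_nb_n\|_1\le\int|f|\cdot\#\{n\in\cS:n<|f|\}\lesssim\int|f|^q. \]
So $U_ng_n-\int g_n$ and $U_nb_n$ tend to zero almost everywhere. Finally, $\int g_n\to\int f$.
\end{proof}

\section{The Proof of Theorem \ref{t:smooth} and Proposition \ref{p:three}}\label{s:more}

\subsection{The Proof of Theorem \ref{t:smooth}}
We may assume that $\int f=0$. We split $f$ into low and high frequencies at a scale depending on $n$. Let $D=d^2-1$ and $\delta_n=n^{-1/(2D)}$. For a function $h$, let $h_\delta(\Lambda)$ be the Haar average of $h(g\Lambda)$ over $\|g-I\|\le\delta$.

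\subsubsection*{Low frequencies}
For fixed $\Lambda$, the map $g\mapsto g\Lambda$ is injective near the identity. So the Cauchy--Schwarz inequality gives $|h_\delta(\Lambda)|\lesssim\delta^{-D/2}\|h\|_2$ for all sufficiently small $\delta$. Since $F(n)\lesssim n^{1/8}$, for large $n$ we get
\[ |T_n(f_{\delta_n})(\Lambda)|=|(T_nf)_{\delta_n}(\Lambda)|\lesssim n^{1/4}\,n^{-1/2}F(n)\|f\|_2\longrightarrow0. \]

\subsubsection*{High frequencies}
We have $F(n)^2=\sum_{b\mid n}\psi(b)$, where $\psi\geq0$ is multiplicative, supported on squarefree integers, and satisfies $\psi(p)=O(p^{-\kappa})$. Hence
\[ \sum_{n\le N}F(n)^2\le N\sum_b\frac{\psi(b)}b\lesssim N. \]
The function $f-f_\delta$ has mean zero and $L^2$ norm at most $\omega(f,\delta)$. By Proposition \ref{p:spec},
\[ \sum_n\|T_n(f-f_{\delta_n})\|_2^2\le\sum_n\frac{F(n)^2}n\,\omega(f,\delta_n)^2\lesssim\sum_{j\ge0}\omega\big(f,2^{-j/(2D)}\big)^2. \]
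The last sum is finite by hypothesis, because $\omega(f,\cdot)$ is bounded and increasing. So $T_n(f-f_{\delta_n})\to0$ almost everywhere. This proves the first assertion.

\subsubsection*{Sharpness}
For $k\ge1$ let $N_k=2^{4^k}$ and $A_k=A(N_k,4^{-k})$. Put $E=\bigcup_kH^*(A_k)$, so that $\mu(E)\le1/3$. Consider the shells
\[ n^{-1/d}A_k,\qquad N_k^{1/2}\le n\le N_k^{3/4}. \]
For fixed $k$ they are disjoint, because $4^{-k}n\le N_k$. Their total volume is at least $4^{-k}\cdot\frac14\log N_k=\frac14\log2$. They lie in $\{N_k^{1/4}<v<2N_k^{1/2}\}$, and these regions are disjoint for different $k$.

Thus the union of the shells with $k\ge K$ has infinite volume for every $K$. By \eqref{e:AM} and Lemma \ref{l:transport}(1), almost every $\Lambda$ has $T_n\one_E(\Lambda)=1$ for infinitely many $n$.

Let $\|g-I\|\le\delta$ with $\delta$ small, and write $g^*$ for the inverse transpose of $g$. Then $v(g^*x)=v(x)(1+O(\delta))$, so
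\[ |A_k\triangle g^*A_k|\lesssim\min(4^{-k},\delta N_k). \]
Since $gH^*(A_k)=H^*(g^*A_k)$, the bound \eqref{e:siegel} gives
\[ \mu(E\triangle gE)\lesssim\sum_{N_k\ge\delta^{-1/2}}4^{-k}+\sum_{N_k<\delta^{-1/2}}\delta N_k\lesssim\frac1{\log(1/\delta)}. \]
Hence $f=\one_E$ is the required example. \qed

\subsection{The Proof of Proposition \ref{p:three}}
Fix $k\ge1$. Choose a squarefree integer $M$ such that
\[ Z:=\prod_{p\mid M}\Big(1+\frac{p-1}{p^2+p+1}\Big)\ge16^k. \]
Note that $\prod_{p\mid M}(1+1/p)\lesssim Z$. Choose a finite set $\cS_k$ of integers $n=Mm\ge2^k$, with $(m,M)=1$, such that
\[ 2^{-k}\le\sum_{n\in\cS_k}\frac1n\le2^{1-k}. \]
Proposition \ref{p:inc} gives a shell $A$ of volume $4^k$ such that, outside a set of measure $O(2^{-k})$, the lattice $\Lambda^*$ meets $n^{-1/3}A$ for some $n\in\cS_k$. Define
\[ f_k:=Z^{-1}\max_{b\mid M}\ b\,\one_{H^*(b^{-1}A)}. \]
By \eqref{e:siegel},
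\[ \|f_k\|_2^2\le Z^{-2}\sum_{b\mid M}b^2\cdot4^kb^{-3}\lesssim4^k/Z\le4^{-k}. \]

Suppose that $\xi\in\Lambda^*$ and $n^{1/3}\xi\in A$ with $n\in\cS_k$. For a sublattice $\Lambda'$ of index $n$, let $b(\Lambda')$ be the product of the primes $p\mid M$ with $\xi\cdot\Lambda'\subset p\Z$. Then $\xi/b(\Lambda')\in(\Lambda')^*$, so
\[ f_k(n^{-1/3}\Lambda')\ge b(\Lambda')/Z. \]

Now choose $\Lambda'$ uniformly at random. The lattices $\Lambda'+p\Lambda$, for $p\mid M$, are independent. Each is uniformly distributed among the $p^2+p+1$ sublattices of index $p$, and at least one of these is mapped into $p\Z$ by $\xi$. So the mean of $b(\Lambda')$ is at least $Z$, and $T_nf_k(\Lambda)\ge1$.

Finally, take $\cS=\bigcup_k\cS_k$ and $f=\sum_kkf_k$. Then $\sum_{n\in\cS}1/n<\infty$ and $f\in L^2$. By the Borel--Cantelli lemma, $\limsup_{n\in\cS}T_nf=\infty$ almost everywhere. \qed

\section{The Proof of Theorem \ref{t:sphere}}\label{s:sphere}
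The sufficiency follows from Lemma \ref{l:conv} and the bound of \cite{LPS}. For the necessity, we replace the dilated shells by rotated caps, and the dual vector by a product of many primes. Let $\sigma$ be the rotation invariant probability measure on $\mathbb S^2$.

\subsection{Incidences and Arithmetic}

\begin{lemma}\label{l:caps}
Let $\Gamma$ be a finite set of rotations, and let $\alpha>0$. There is an open set $U\subset\mathbb S^2$ with $\sigma(U)\le\alpha$ and
\[ \sigma\Big(\mathbb S^2\setminus\bigcup_{\gamma\in\Gamma}\gamma U\Big)\le2e^{-\alpha\#\Gamma}. \]
\end{lemma}

\begin{proof}
Let $U$ be the union of $m$ open caps of measure $\alpha/m$, with independent uniform centres. For all but finitely many $x$, the points $\gamma^{-1}x$, $\gamma\in\Gamma$, are distinct. For such $x$ and large $m$, the caps of measure $\alpha/m$ about these points are disjoint. The probability that $x\notin\bigcup_\gamma\gamma U$ is then $(1-\alpha\#\Gamma/m)^m$.

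By dominated convergence, the expected uncovered measure tends to $e^{-\alpha\#\Gamma}$ as $m\to\infty$. So some choice of $m$ and of the centres works.
\end{proof}

We use three properties of the sets $\Gamma_n$. All indices below are squarefree products of primes congruent to $1$ modulo $4$.

\begin{itemize}
\item \emph{The sets $\Gamma_n$ are pairwise disjoint.} Two integral quaternions give the same rotation only if one is a rational multiple of the other. If both norms are squarefree, the multiple is $\pm1$.

\item \emph{We have $\#\Gamma_n=\prod_{p\mid n}(p+1)$.} By Jacobi's theorem, there are $8\prod_{p\mid n}(p+1)$ integral quaternions of norm $n$. Each has exactly one odd coordinate, since $n\equiv1\pmod4$. So a quarter of them satisfy \eqref{e:quat}, and these come in pairs $\pm a$.

\item \emph{We have $\Gamma_p\Gamma_{n/p}\subset\Gamma_n$ for $p\mid n$, and $\Gamma_p^{-1}=\Gamma_p$.} The parity conditions in \eqref{e:quat} are preserved by multiplication and by conjugation.
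\end{itemize}

\subsection{The Case $2\le q\le\infty$}
Suppose that $\sum_{p\in\cP}1/p=\infty$, and let $\epsilon>0$. For $k\ge1$, choose a finite set $\cP_k\subset\cP\cap[k,\infty)$ with
\[ \epsilon2^{-k}\sum_{p\in\cP_k}\frac1{p+1}\ge k. \]
Let $N$ be the product of the primes in $\cP_k$, and set $\Gamma=\bigcup_{p\in\cP_k}\Gamma_{N/p}$. The union is disjoint, so
\[ \#\Gamma=\#\Gamma_N\sum_{p\in\cP_k}\frac1{p+1}. \]
Apply Lemma \ref{l:caps} with $\alpha=\epsilon2^{-k}/\#\Gamma_N$ to obtain a set $U$, and put $E_k=\bigcup_{\gamma\in\Gamma_N}\gamma U$. Then $\sigma(E_k)\le\epsilon2^{-k}$.

Outside a set of measure $2e^{-k}$, each $x$ lies in $\gamma U$ for some $p\in\cP_k$ and $\gamma\in\Gamma_{N/p}$. For every $\tau\in\Gamma_p$ we then have $\tau\gamma\in\Gamma_N$, so $\tau x\in E_k$. Hence $S_p\one_{E_k}(x)=1$.

The open set $E=\bigcup_kE_k$ has measure at most $\epsilon$. By the Borel--Cantelli lemma, almost every $x$ has $S_p\one_E(x)=1$ for infinitely many $p\in\cP$.

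\subsection{The Case $1<q<2$}
Suppose that $\#(\cP\cap[1,N])$ is not $O(N^{q-1})$. Choose $j_k$ and $\alpha_k$ as in \eqref{e:alpha}, with $\cP$ in place of $\cS$. Let $\Gamma$ be the union of the sets $\Gamma_p$ over $p\in\cP\cap[2^{j_k},2^{j_k+1})$. Then $\alpha_k\#\Gamma\ge2^k$. Let $U_k$ be the set given by Lemma \ref{l:caps} with $\alpha=\alpha_k$. By \eqref{e:alpha},
\[ f:=\sum_kk2^{j_k}\one_{U_k}\in L^q(\mathbb S^2). \]
Outside a set of measure $2e^{-2^k}$, there are a prime $p$ in this block and a rotation $\gamma\in\Gamma_p$ with $\gamma^{-1}x\in U_k$. For this $p$,
\[ S_pf(x)\ge\frac{k2^{j_k}}{p+1}\ge\frac k2. \]
Hence $\limsup_{p\in\cP}S_pf=\infty$ almost everywhere. \qed

\end{document}
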